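\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\beq{\begin{eqnarray}}
\def\eeq{\end{eqnarray}}
\def\nn{\nonumber}

\begin{document}

\title{Holes in the Regge plane: superradiant evolution for arbitrary accretion histories and the luminosity of scalar clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultralight scalars spin black holes down and empty part of the mass--spin (Regge) plane. For accreting black holes the shape of this region has been inferred from time-scale estimates and from evolutions with selected accretion histories. The two standard analytic formulas for the gravitational-wave luminosity of the cloud differ by a factor of sixteen. We treat both problems analytically. (i) Within the quasi-adiabatic model we prove an explicit bound on the spin, valid for all initial data and all accretion histories below a given peak rate, and we show that it is optimal at small coupling. The allowed excess over the superradiant threshold scales as the square root of the accretion rate, whereas the usual estimate is linear. (ii) Gravitational-wave emission changes this bound by less than one percent, and the proof extends to several levels and to nonlinear losses. (iii) We derive the leading luminosity coefficient of every $l=m$ level, together with its first correction at saturation. For the dominant level, $\dot E_{\rm GW}=\frac{9}{640}(M_S/M)^2(M\mu)^{14}(1-\frac{5\pi}{2}M\mu+\dots)$. Both standard formulas are recovered by omitting specific terms of the same order.
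\end{abstract}

\maketitle

\section{Introduction}

A Kerr black hole (BH) of mass $M$ is unstable to the growth of bound states of a scalar field of mass $\mu$, provided that its horizon rotates fast enough~\cite{Detweiler,review}. The resulting cloud removes angular momentum from the BH and emits gravitational waves (GWs). Old BHs should therefore avoid a region of the mass--spin, or Regge, plane~\cite{AD}. A spin measurement can exclude a particle mass only if no plausible history leads into that region.

Brito, Cardoso and Pani~\cite{BCP} evolved the instability together with GW emission and gas accretion. From Monte Carlo samples at constant Eddington ratio they found that GW emission hardly affects the BH, and they proposed an approximate boundary for the depleted region. The drift along the superradiant threshold seen in their evolutions was explained by Hui et al.~\cite{Hui}, and further analytic approximations were given in~\cite{Guo}. Nandakumar, Beckmann and Ir\v{s}i\v{c}~\cite{NBI} then showed numerically that bursts of accretion can shrink the region considerably, and observed that the peak rate controls its size. This leaves open which points are avoided by \emph{every} history.

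The luminosity that enters these evolutions is also unsettled. For a cloud of mass $M_S$ in the dominant level, and for small $\alpha\equiv M\mu$, it has the form $C(M_S/M)^2\alpha^{14}$. A flat background gives $C=1/640$~\cite{YK}, and the Schwarzschild calculation of~\cite{BCP} gives $C=(484+9\pi^2)/23040$. Another approximate expression was obtained by scattering methods in~\cite{YangHuang}. Numerical solutions of the Teukolsky equation show that the flat formula is too low and the Schwarzschild formula too high~\cite{Brito17,SuperRad}. The waveform model of~\cite{SuperRad} covers $m=1,2$ and relies on fits at small $\alpha$, while studies that need higher levels still use the flat formula~\cite{Ellis}.

Our main result is that, in the model of~\cite{BCP}, a BH whose accretion rate has stayed below $M/\tau$ for a time $0.9\tau$ obeys
\be
\frac{J}{M^2}\le\frac{4\alpha}{1+4\alpha^2}+\left(\frac{216\,\Lambda_c}{\mu\tau\alpha^8}\right)^{1/2},\qquad \Lambda_c\simeq\ln\frac{M}{\mu}\,,\label{simple}
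\ee
whatever its initial state and however the accretion has varied. This follows from a slightly stronger inequality, Eq.~(\ref{main}), which is optimal at small $\alpha$. We also find that $C=9/640$, and we give the corresponding coefficient for all $l=m$ levels. To our knowledge neither result has appeared before. We use Planck units throughout.

\section{Scalar clouds in the quasi-adiabatic regime}

We consider a real, minimally coupled scalar $\Psi$, treated as a test field on a Kerr metric whose mass $M$ and angular momentum $J=\chi M^2$ change slowly.

\subsection{Linear modes}

The levels of interest are
\be
\Psi=e^{-i\omega t}\psi(r)Y_{ll}(\vartheta,\varphi)+{\rm c.c.}\,,\qquad \omega\simeq\mu\left(1-\frac{\alpha^2}{2n^2}\right),\label{mode}
\ee
where $n\ge l+1$ is the principal quantum number and $\psi$ is hydrogenic at small $\alpha$. The mass in the dominant level, $n=2$ and $l=m=1$, grows at the rate~\cite{Detweiler,BCP}
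\be
\Gamma=\gamma\left[\chi-2\alpha\left(1+\sqrt{1-\chi^2}\right)\right],\qquad \gamma\equiv\frac{\mu\alpha^8}{24}\,.\label{rate}
\ee
For $\alpha<1/2$ the bracket vanishes at $\chi=\chi_c$. We measure the distance from this threshold by $y$:
\be
\chi_c(\alpha)=\frac{4\alpha}{1+4\alpha^2}\,,\qquad y\equiv\chi-\chi_c\,.
\ee
The derivative of the bracket with respect to $\chi$ is at least one for $\chi\geq0$, so
\be
\gamma y\le\Gamma\le\gamma\qquad{\rm for}\quad y\ge0\,.\label{ratebound}
\ee

\subsection{GW luminosity}

The cloud~(\ref{mode}) radiates at frequency $2\omega$, mainly in the multipole $L=2l$. The amplitude vanishes at zeroth order in the gravitational field of the BH, which is why a flat background cannot fix its coefficient~\cite{YK}. Three effects enter at first order: the distortion of the scalar profile, the curvature terms in the source, and the distortion of the emitted wave. In the Appendix we include all three and continue to the next order. The result is
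\be
\fl \dot E_{\rm GW}=C_{nl}\left(\frac{M_S}{M}\right)^2\alpha^{4l+10}\left[1-\pi\beta_l\,\alpha+O(\chi\alpha)+O(\alpha^2\ln\alpha)\right],\label{flux}
\ee
where
\beq
\fl C_{nl}=\frac{2^{2L+1}(L!)^2(L^2+2)^2}{n^{2L+8}(l!)^4(2L+1)!\,(L-1)^3L(L+1)(L+2)}\left[\frac{(n+l)!}{(n-l-1)!}\right]^2,\label{Cnl}\\
\fl \beta_l=4-\frac{(2L-3)!!\,(15L^4+31L^3-20L^2+44L-64)}{2^{L+1}(L+1)!\,(L^2+2)}\,.\label{beta}
\eeq
The leading coefficient holds for any spin. At saturation $\chi\simeq4\alpha/l$, so the spin term is of second order and $\beta_l$ gives the whole first correction. For the two lowest levels,
\be
C_{21}=\frac{9}{640}\,,\quad\beta_1=\frac52\,,\qquad C_{32}=\frac{512}{7\cdot3^{16}}\,,\quad\beta_2=\frac{89}{32}\,.
\ee

The coefficient $C_{nl}$ exceeds the flat-space value of~\cite{YK} by the factor $[(2l^2+1)/(2l-1)]^2$, which is $9$ for $l=1,2$ and grows as $l^2$. The coefficient of~\cite{BCP} exceeds $C_{21}$ by the factor $1.77$. The first correction is large, about $40\%$ at $\alpha=0.05$ for $l=1$. Beyond such couplings numerical fluxes should be preferred. Equation~(\ref{flux}) thus complements the numerical grids of~\cite{SuperRad}, which begin at $\alpha=0.05$ for $m=1$ and at $\alpha=0.25$ for $m=2$.

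\subsection{Accretion}

Let $\zeta M$ be the radius of the prograde innermost stable circular orbit, and put $\xi=\sqrt{3\zeta-2}$. As $\chi$ increases from $0$ to $1$, $\zeta(\chi)$ decreases from $6$ to $1$. Gas falling from this orbit changes the spin at the rate $d\chi/d\ln M=\lambda(\chi)$, where~\cite{Bardeen}
\be
\chi=\frac{\sqrt\zeta}{3}(4-\xi)\,,\qquad\lambda=\frac{2\sqrt\zeta}{3}\frac{(\xi-1)^2}{\xi}=-2\zeta\frac{d\chi}{d\zeta}\,.\label{bardeen}
\ee
The function $\lambda(\chi)$ decreases from $\lambda_0=3\sqrt{3/2}$ to zero. Instead of prescribing a history, we require only that
\be
0\le\dot M_{\rm ACC}\le\frac{M}{\tau}\,,\qquad\dot J_{\rm ACC}\le\left[\lambda(\chi)+2\chi\right]M\dot M_{\rm ACC}\,.\label{acc}
\ee
If the Eddington ratio never exceeds $f_{\rm Edd}$, then $\tau\simeq4.5\times10^7\,{\rm yr}/f_{\rm Edd}$. The second inequality says that the gas carries no more specific angular momentum than it would in a thin prograde disk. Bursts, quiescent periods, retrograde episodes and a cutoff near extremality~\cite{Thorne} are all allowed.

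\section{Evolution in the Regge plane}

The evolution equations of~\cite{BCP} are
\be
\fl \dot M=\dot M_{\rm ACC}-\Gamma M_S\,,\qquad\dot J=\dot J_{\rm ACC}-\frac{\Gamma M_S}{\mu}\,,\qquad\dot M_S=\Gamma M_S-\dot E_{\rm GW}\,.\label{evol}
\ee
We make three assumptions.
\begin{itemize}
\item[(a)] Accretion obeys Eq.~(\ref{acc}).
\item[(b)] $\mu\le M_S\le M$. The lower limit is the single quantum supplied by vacuum fluctuations. Imposing it can only increase $\dot M_S$, and the proof uses only $\dot M_S\ge\Gamma M_S-\dot E_{\rm GW}$.
\item[(c)] $\alpha<1/2$ and, for some constant $c\geq0$,
\be
\dot E_{\rm GW}\le\frac{c}{48}(1-2\alpha)\,\alpha^8\left(\frac{M_S}{M}\right)^2.\label{loss}
\ee
\end{itemize}
For $\alpha\le0.4$ one has $48\alpha^6<1-2\alpha$, so any luminosity below $C(M_S/M)^2\alpha^{14}$ satisfies~(\ref{loss}) with $c=C$. Equation~(\ref{flux}) gives $C\simeq0.014$ at small coupling, and $C=0.025$ is reported in~\cite{BCP} to bound the numerical flux at all couplings.

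\emph{Suppose that (a)--(c) have held for a time $\frac{\tau}{2}\ln6\simeq0.9\tau$, and that $y>0$ at the end of this period. Then the final values of $M$, $\gamma$ and $y$ satisfy}
\be
\gamma\tau\,h(y)\le\Lambda_c\equiv\Lambda+\frac18+c\ln(1+\gamma\tau)\,,\qquad\Lambda\equiv\ln\frac{M}{\mu}\,,\label{main}
\ee
\emph{where}
\be
h(y)=\frac{\zeta(y)^4}{6}\int_{\zeta(y)}^6dx\,x^{-9/2}\left(4-\sqrt{3x-2}\right).\label{h}
\ee

The idea of the proof is that a BH far above the threshold must have been above it for a long time, during which its cloud has grown. There are three steps.

\emph{Step 1: the rate of change of $y$.} Equations~(\ref{acc}) and~(\ref{evol}) give
\be
\dot y\le\left[\lambda(\chi)-\alpha\chi_c'\right]\frac{\dot M_{\rm ACC}}{M}-\frac{\Gamma M_S}{\mu M^2}\left[1-2\alpha\chi-\alpha^2\chi_c'\right],\label{ydot0}
\ee
with $\chi_c'=4(1-4\alpha^2)/(1+4\alpha^2)^2\ge0$. Since $(1+4\alpha^2)^2\ge16\alpha^2$, we have $\alpha^2\chi_c'\le(1-2\alpha)/2$. The last bracket is therefore at least $(1-2\alpha)/2$. For $y>0$ we also have $\lambda(\chi)\le\lambda(y)$ and $\Gamma\ge\gamma y$, so
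\be
\dot y\le\frac{\lambda(y)}{\tau}-\frac{(1-2\alpha)\alpha^8M_S}{48M^2}\,y\,.\label{ydot}
\ee
The last term has the same form as the right side of~(\ref{loss}). Eliminating it, we find
\be
\frac{d\ln M_S}{dt}\ge\gamma y-c\left[\frac{\lambda(y)}{\tau y}-\frac{\dot y}{y}\right].\label{lnMS}
\ee
This inequality controls GW emission without any knowledge of $M_S(t)$. A cloud heavy enough to radiate must also be spinning the BH down.

\emph{Step 2: the past of the BH.} Let $t$ be the final time. Define $\bar y(s)$ by $d\bar y/ds=-\lambda(\bar y)/\tau$ and $\bar y(0)=y(t)$. By Eq.~(\ref{bardeen}),
\be
\zeta(\bar y(s))=\zeta(y(t))\,e^{2s/\tau}\,,\label{ybar}
\ee
so $\bar y$ reaches zero at a time $s_*<\frac\tau2\ln6$. As long as $y>0$, Eq.~(\ref{ydot}) gives $d\ln\zeta(y)/dt\ge-2/\tau$, and Eq.~(\ref{evol}) gives $\dot M\le M/\tau$. Integrating backwards,
\be
y(t-s)\ge\bar y(s)\,,\qquad\gamma(t-s)\ge\gamma(t)\,e^{-8s/\tau}\,.\label{past}
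\ee
The first inequality keeps $y(t-s)$ positive, so by continuity both hold for all $0\le s<s_*$.

\emph{Step 3: the growth of the cloud.} Integrate~(\ref{lnMS}) from $t-T$ to $t$, with $T<s_*$. By (b), the left side gives at most $\Lambda$. Because $\lambda(y)/y$ is decreasing, the integral of the square bracket is at most
\be
\ln\frac{y(t)}{\bar y(T)}+\ln\frac{y(t-T)}{y(t)}\le\ln\frac{1}{\bar y(T)}\,.
\ee
With $\gamma=\gamma(t)$ it follows that
\be
\gamma\int_0^Tds\,e^{-8s/\tau}\,\bar y(s)\le\Lambda+c\ln\frac{1}{\bar y(T)}\,.\label{finiteT}
\ee
The substitution $x=\zeta(\bar y(s))$ shows that the integral up to $s_*$ equals $\tau h(y)$. In particular $h(y)\le y/8$, which proves~(\ref{main}) when $y\le1/(1+\gamma\tau)$. Otherwise we choose $T$ such that $\bar y(T)=1/(1+\gamma\tau)$. Extending the integral from $T$ to $s_*$ then adds at most $\gamma\tau\bar y(T)/8<1/8$ to the left side of~(\ref{finiteT}). This proves~(\ref{main}).

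Equation~(\ref{finiteT}) also applies to younger BHs, with $T$ limited by their age. Without accretion it reduces to $\gamma yT\le\Lambda+c\ln(1/y)$.

To obtain the simpler form~(\ref{simple}), note that $h$ solves $\lambda h'+8h=y$ with $h(0)=0$. Hence $h\simeq y^2/(2\lambda_0)\simeq0.136\,y^2$ at small $y$. The function $y^2/9$ is a subsolution, because $\lambda(y)+4y\le9/2$.\footnote{By Eq.~(\ref{bardeen}), $\lambda(y)+4y=2UV/(3\sqrt3)$, where $U=\sqrt{\xi^2+2}$, $V=6-\xi+1/\xi$ and $1\le\xi\le4$. For $\xi\ge5/2$, $UV\le(U+V)^2/4\le(3+1/\xi)^2\le11.56$. For $\xi\le5/2$, the convex function $2U+V$ is below $9.65$ at both endpoints, so $UV\le(2U+V)^2/8<11.65$. In both cases $2UV/(3\sqrt3)<4.49$.} Thus $h\ge y^2/9$ for all $y$, and~(\ref{simple}) follows.

GW emission enters only through the last term of $\Lambda_c$. For $c\le0.025$ and $\gamma\tau<10^{17}$ this term is less than one, while $\Lambda$ ranges from about $180$ for stellar BHs to about $220$ for the heaviest ones. The insensitivity to GW emission found numerically in~\cite{BCP} therefore holds for the bound over all histories.

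\subsection{Can the bound be improved?}

At small coupling it cannot. Fix $0<\epsilon<1$ and take a point of the Regge plane with $\gamma\tau h(y)\le(1-\epsilon)\Lambda$. Assume that $y$ is bounded away from one, that $\alpha\ll\epsilon$, and that $e^{-\epsilon\Lambda/2}\ll\alpha^2y$. The last condition is mild because $\Lambda$ is large.

Follow the cloud-free trajectory with both upper limits in~(\ref{acc}) saturated backwards from this point, until it meets the threshold. Start the BH there with $M_S=\mu$. It may first wait there for any time without accreting, so its age is unrestricted. Along the cloud-free trajectory, $\tau\dot y=\lambda(y)[1+O(\alpha)]$ and $\Gamma=\gamma y[1+O(\alpha)]$. In terms of the final values,
\be
\int\Gamma\,dt=\gamma\tau h(y)\left[1+O(\alpha)\right]\le\left(1-\frac\epsilon2\right)\Lambda\,.\label{sharp}
\ee

Now include the cloud. The energy $E$ that it has extracted obeys $\dot E\le\Gamma(\mu+E)$, so $E\le\mu\exp\int\Gamma dt$. While $E\le\alpha^2yM$, the cloud shifts the spin by only $O(\alpha y)$, and~(\ref{sharp}) remains valid. But then $E\le Me^{-\epsilon\Lambda/2}\ll\alpha^2yM$, so this condition is never violated. The BH reaches the chosen point up to an exponentially small error.

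Hence $\gamma\tau h(y)=\Lambda$ is the boundary of the region avoided by all histories, to leading order in $\alpha$ and $1/\Lambda$. At finite $\alpha$, Eq.~(\ref{main}) remains valid but is conservative.

\subsection{The role of the accretion history}

The customary criterion excludes a BH if the cloud can complete about $\Lambda$ $e$-folds in an accretion time, $\Gamma\tau\gtrsim\Lambda$~\cite{ABH}. Near the threshold this allows $y\lesssim\Lambda/(\gamma\tau)$. At small coupling the true limit is instead
\be
y\simeq\left(\frac{2\lambda_0\Lambda}{\gamma\tau}\right)^{1/2}.
\ee
The reason is that a BH spun up through the threshold has been unstable only for a time $y\tau/\lambda_0$. Such square-root delays are familiar from slow passage through a bifurcation~\cite{Haberman,Mandel}.

Consider the example of~\cite{BCP}, with $\mu=10^{-18}\,{\rm eV}$ and $f_{\rm Edd}=0.1$. Then $\gamma\tau\simeq9.0\times10^{11}\alpha^8$ and $\Lambda\simeq210$. Equation~(\ref{simple}) gives $y\le0.46$, $0.029$ and $0.006$ at $\alpha=0.1$, $0.2$ and $0.3$, and it begins to exclude the highest spins at $\alpha\simeq0.092$.

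In the opposite direction, take a light, rapidly spinning BH that grows at the maximal rate with a single quantum as seed. By~(\ref{ratebound}) it has $\int\Gamma dt\le\gamma\tau/8$. This stays below $0.9\Lambda$ until $\alpha\simeq0.080$, so the BH keeps its spin at least that far. The tip of the region avoided by all histories thus lies between $1.07\times10^7M_\odot$ and $1.23\times10^7M_\odot$.

The approximate region proposed in~\cite{BCP} is $y>0$ and $\alpha^9>96/(\mu\tau)$, which begins at $\alpha\simeq0.055$, or $7.3\times10^6M_\odot$. Allowed histories enter it through both its low-mass edge and its lower edge. Those parts of it can support statistical statements about a population, but a single BH found there does not exclude the particle.

\subsection{Other levels and self-gravity}

Additional levels can change the evolution substantially~\cite{Ficarra}. Recent work also shows that self-gravity scatters particles between levels and into the horizon, and that this depletes the cloud much faster than GW emission~\cite{Boskovic,Foster}. The proof accommodates both effects in rate-equation form.

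Let any further mode, with azimuthal number $m$ and frequency $\simeq\mu$, extract power $P$ and torque $mP/\mu$ from the horizon. The sign of $P$ is that of $m\Omega_H-\mu$, where $\Omega_H$ is the angular velocity of the horizon. The mode adds
\be
-\frac{P}{\mu M^2}\left[m-2\alpha\chi-\alpha^2\chi_c'\right]
\ee
to the right side of~(\ref{ydot0}). When $y>0$ we have $\Omega_H>\mu$. Then $P$ and the bracket are both non-negative for $m\ge1$, and both non-positive for $m\le0$. No such mode can raise $y$, and~(\ref{ydot}) is unchanged.

Absorption can now make $M$ grow faster than $M/\tau$. However, the combined mass of the BH and the cloud still grows only by accretion. If the whole cloud never exceeds $\nu M$, then $M(t-s)\ge M(t)e^{-s/\tau}/(1+\nu)$. Therefore Eq.~(\ref{main}) holds for any number of levels after the replacement $\gamma\to\gamma/(1+\nu)^8$, provided that~(\ref{loss}) bounds the \emph{total} loss from the dominant level.

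To estimate $c$ for self-gravity we use the depletion law of~\cite{Boskovic}, $\dot\varepsilon=-c_{\rm SG}\alpha^{11}\varepsilon^3/M$, with $\varepsilon=M_S/(\alpha M)$ and reference value $c_{\rm SG}\simeq5.2$. It corresponds to $c=48c_{\rm SG}\alpha^2\varepsilon/(1-2\alpha)$, which is at most about $3$ for $\alpha\le0.1$ and $\varepsilon\le1$. In the example above, at $\alpha=0.1$, this raises $\Lambda_c$ from $210$ to about $240$. This number is only an estimate, because the law describes the stage after the level populations have relaxed. It agrees with the finding of~\cite{Boskovic} that the first spin-down is hardly affected.

\section{Discussion}

Within the quasi-adiabatic model, the depleted region of the Regge plane can be obtained without choosing a population or an accretion history. Equation~(\ref{main}) needs only an upper limit on the accretion rate over the last $0.9\tau$. Anything that happened earlier, including mergers, is irrelevant. The bound is optimal at small coupling, and losses obeying~(\ref{loss}) enter it only through a logarithmic term.

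Equation~(\ref{flux}) fixes the small-coupling normalization of the annihilation signal. At a given mass in the dominant level, the limiting strain is three times the flat-space value and about three quarters of the value in~\cite{BCP}. The formula applies whatever process sets that mass, so it can also be used for clouds depleted by self-gravity.

The two results have different standing. The spin bound is an exact consequence of Eqs.~(\ref{rate}) and~(\ref{evol}) and assumptions (a)--(c). If a more accurate growth rate obeys $\Gamma\ge\rho\gamma y$ for a constant $\rho$, the same proof applies with $\gamma\to\rho\gamma$ and $c\to c/\rho$. The luminosity is a perturbative result whose errors are fixed by power counting, and we have not compared it point by point with numerical data.

We have assumed a fixed spin axis and neglected the shift of the levels by the gravity of the cloud. We have also omitted losses linear in $M_S$, such as those induced by a disk or by stars~\cite{Li,Cheng}, which can delay or prevent the instability. The term of order $\chi\alpha$ in the luminosity, and the extension of both results to vector fields, remain to be worked out.

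\appendix

\section{Derivation of the luminosity}

We work on a Schwarzschild background and estimate the effect of spin below. Let $f=1-2M/r$, $k=2\omega$, $L=2l$ and $N^2=(L-1)L(L+1)(L+2)$. Define ${\cal D}_\pm=d/dr\pm ik/f$ and ${\cal L}=f{\cal D}_+$. The imaginary part of $\omega$ is far beyond the order considered.

\subsection{The Teukolsky source}

We use the formalism of~\cite{Poisson,PoissonSasaki}, as in~\cite{BCP}. The component $r^{-4}R(r)\,{}_{-2}Y_{LL}\,e^{-ikt}$ of $\psi_4$ obeys ${\cal T}R=-2\pi T$, with
\beq
\fl {\cal T}=r^2f\frac{d^2}{dr^2}-2(r-M)\frac{d}{dr}+\frac{k^2r^2-4ik(r-3M)}{f}-(L-1)(L+2)\,,\\
\fl T=2Nr^4\,{}_0T+2\sqrt{2(L-1)(L+2)}\,r^2f{\cal L}\left(\frac{r^3}{f}\,{}_{-1}T\right)+rf{\cal L}\left[\frac{r^4}{f}{\cal L}\left(r\,{}_{-2}T\right)\right].
\eeq
Here ${}_sT$ is the coefficient of ${}_sY_{LL}e^{-ikt}$ in $T_{nn}$, $T_{n\bar m}$ and $T_{\bar m\bar m}$ for $s=0,-1,-2$. The tetrad vectors are $n=(\partial_t-f\partial_r)/2$ and $\bar m=(\partial_\vartheta-i\csc\vartheta\,\partial_\varphi)/(\sqrt2r)$.

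The homogeneous solution that is ingoing at the horizon is $R^H=r^2f^2{\cal D}_+^2(rX)$, where $X$ solves the Regge--Wheeler equation
\be
(fX')'+\left[\frac{k^2}{f}-\frac{L(L+1)}{r^2}+\frac{6M}{r^3}\right]X=0\,.\label{RW}
\ee
Absorption is negligible at our order, so we can take $X$ real, with unit amplitude at infinity. The ingoing amplitude of $R^H$ then has modulus $|B_{\rm in}|=|N^2-12iMk|/(8k^2)$~\cite{PoissonSasaki}. At infinity $|R|/r^3\to\pi|Z|/(k|B_{\rm in}|)$, with $Z$ defined below. The luminosity, including the mode of opposite frequency, is the square of this quantity divided by $2\pi k^2$. Up to relative order $\alpha^2$,
\be
\dot E_{\rm GW}=\frac{32\pi}{N^4}|Z|^2\,,\qquad Z=\int_{2M}^\infty dr\,\frac{R^HT}{r^4f^2}\,.\label{lum}
\ee

Only the term $\partial_\mu\Psi\partial_\nu\Psi$ of the stress tensor contributes to the three projections. The harmonic $Y_{ll}$ is proportional to the $l$th power of the dipole $\sin\vartheta\,e^{i\varphi}$, which is annihilated by the square of the spin-lowering operator $\bar\eth$. Hence
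\be
\fl Y_{ll}^2=c_lY_{LL}\,,\qquad(\bar\eth Y_{ll})^2=\frac{L\,c_l}{4(L-1)}\bar\eth^2Y_{LL}\,,\qquad c_l^2=\frac{[(L+1)!\,L!]^2}{4\pi(l!)^4(2L+1)!}\,,
\ee
and only the multipole $L$ is sourced. With $W=\psi^2$, $v=fW'/W$ and $g=v+ik$,
\be
\fl {}_0T=\frac{c_l}{16}g^2W\,,\qquad{}_{-1}T=-\frac{c_l\sqrt{L(L+1)}}{8\sqrt2\,r}\,gW\,,\qquad{}_{-2}T=\frac{c_lLN}{8(L-1)}\frac{W}{r^2}\,.
\ee
Setting $\kappa=c_lN/[8(L-1)]$, we obtain the exact source
\be
T=\kappa r^4W\left\{g^2-(L-2)\left[\frac{2(r-3M)}{r^2}g+fv'\right]-\frac{2Lf^2}{r^2}\right\}.\label{source}
\ee

Adding ${\cal T}(\kappa r^2fW)$ to $T$ does not change $Z$, because ${\cal T}R^H=0$ and the boundary terms vanish. This choice removes the source at zeroth order in $M$. The new source is $S=\kappa r^4WQ$, with
\beq
Q&=&2ik\left[v-\frac{L(r-3M)}{r^2}\right]+2v^2-(L-3)\left(fv'+\frac{2v}{r}\right)+\frac{(6L-16)Mv}{r^2}\nn\\
&&-\frac{L(L+3)}{r^2}+\frac{2L(L+5)M}{r^3}-\frac{4(2L+1)M^2}{r^4}\,.\label{Q}
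\eeq

\subsection{Expansion at small coupling}

Although the cloud extends to $r\sim1/(\mu\alpha)$, the integral $Z$ is determined at $r\sim1/k$. To see this, split $X$ for $r>1/k$ into its $e^{\pm ikr}$ parts and rotate the two contours towards $\pm i\infty$. These parts then decay at the rate $k$, while the exponential rate of $W$ is only $O(\alpha k)$. We may therefore expand in $u=M/r$ at fixed $z=ikr$ and integrate term by term. The rotation is equivalent to inserting a factor $e^{-\epsilon r}$ and letting $\epsilon\to0$. The region $r\sim M$ contributes at relative order $\alpha^{2L}$, so the lower limit can be set to zero in the expanded integrals.

At $r\sim1/k$ the Kerr metric differs from the Schwarzschild metric by $O(\chi M^2/r^2)$. Since $Z$ starts at order $M$, spin changes it at relative order $\chi\alpha$.

The Klein--Gordon equation is
\be
fv'+\frac{v^2}{2}+\frac{2fv}{r}=2f\mu^2-\frac{k^2}{2}+\frac{fL(L+2)}{2r^2}\,.
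\ee
Using $\mu^2-k^2/4\simeq M^2\mu^4/n^2$, its regular solution is
\beq
rv&=&L+u\left(\frac{z^2}{L+2}-L\right)+u^2\left(-p+\frac{(L+4)z^2}{(L+1)(L+2)}+wz^4\right)+\dots\,,\\
W&=&\psi_0^2\,r^L\left[1+u\left(\frac{z^2}{L+2}-L\right)+\dots\right].\label{W}
\eeq
Here $p=L^2/[2(L-1)]$, and $w$ is a real constant that will not be needed. The hydrogenic wave function, normalized by $M_S=2\mu^2\int\psi^2r^2dr$, gives
\be
\psi_0^2=\frac{M_S}{2\mu^2}\left(\frac{2M\mu^2}{n}\right)^{L+3}\frac{(n+l)!}{2n\,(n-l-1)!\,[(L+1)!]^2}\,,\label{psi0}
\ee
with relative error $O(\alpha^2\ln\alpha)$.

The zeroth order of~(\ref{Q}) cancels, leaving $S=\kappa\psi_0^2r^{L+2}\sum_j(ua_j+u^2s_j)z^j$ with real coefficients. The nonzero $a_j$ and the first three $s_j$ are
\beq
\fl a_0=2L^2\,,\qquad a_1=4L\,,\qquad a_2=\frac{2(L+3)}{L+2}\,,\qquad a_3=\frac{2}{L+2}\,,\\
\fl s_0=-2L^3-4(L+1)-(5L-3)p\,,\qquad s_1=-4L^2-2p\,,\qquad s_2=-\frac{L+4}{L+2}\,.
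\eeq
Two integrations by parts give $Z=\int dr\,X\,r{\cal D}_-^2(S/r^2)$. To first order in $u$,
\be
{\cal D}_-^2r^q=r^{q-2}\left\{q(q-1)-2qz+z^2+u\left[4z^2-(4q-2)z\right]\right\},
\ee
and therefore
\be
Z=\kappa\psi_0^2M\int_0^\infty dr\,X\,r^{L-2}\sum_j(A_j+uB_j)z^j\,,\label{Zsum}
\ee
where
\beq
\fl A_j=(L+j-1)(L+j-2)a_j-2(L+j-2)a_{j-1}+a_{j-2}\,,\nn\\
\fl B_j=(L+j-2)(L+j-3)s_j-2(L+j-3)s_{j-1}+s_{j-2}-(4L+4j-10)a_{j-1}+4a_{j-2}\,.\nn
\eeq
The coefficients that we need are $A_1=0$ and
\beq
\fl A_0=2L^2(L-1)(L-2)\,,\qquad A_2=\frac{2L(3-2L-2L^2)}{L+2}\,,\qquad A_4=-\frac{2(L+1)}{L+2}\,,\\
\fl B_0=(L-2)(L-3)s_0\,,\qquad B_2=s_0+8L^3-14L^2+8L-\frac{L(L-1)(L+4)}{L+2}\,.
\eeq

\subsection{Radial integrals}

Let $I_q=\int_0^\infty dr\,r^qX$. For $M=0$ we have $X=kr\,j_L(kr)$ and
\be
I_q=\frac{\sqrt\pi\,2^q}{k^{q+1}}\,\frac{\Gamma\left(\frac{L+q+2}{2}\right)}{\Gamma\left(\frac{L-q+1}{2}\right)}\,,\label{flatI}
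\ee
where $\Gamma$ now denotes the gamma function. At this order $I_{L+1}=I_{L+3}=0$, while
\be
I_{L-1}=\Pi\equiv\frac{\pi(2L-1)!!}{2k^L}\,,\qquad I_{L-3}=\frac{k^2\Pi}{4L-2}\,.
\ee
The terms of~(\ref{Zsum}) with odd $j$ are imaginary. They vanish at leading order, so they affect $|Z|^2$ only at relative order $\alpha^2$. The terms $B_4$ and $B_6$ multiply vanishing integrals. What remains is
\be
\fl {\rm Re}\,Z=\kappa\psi_0^2M\left[A_0I_{L-2}-A_2k^2I_L+A_4k^4I_{L+2}+Mk^2\Pi\left(\frac{B_0}{4L-2}-B_2\right)\right].\label{ReZ}
\ee

The first three integrals are needed to first order in $M$. Multiplying~(\ref{RW}) by $r^q$ and integrating gives
\be
\fl [q(q-1)-L(L+1)]I_{q-2}+k^2I_q+M\left\{[6-2q(q-2)]I_{q-3}+2k^2I_{q-1}\right\}=O(M^2)\,.\label{rec}
\ee
The cases $q=L$ and $q=L+2$ read
\beq
I_{L-2}&=&\frac{k^2I_L}{2L}+\frac{1+6L-L^2}{2L(2L-1)}Mk^2\Pi\,,\\
k^2I_{L+2}&=&-2(L+1)I_L+2(L+3)(L-1)M\Pi\,.
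\eeq

To find $I_L$ we use a Coulomb representation of $X$ (see~\cite{MST} for the systematic version). To first order in $M$, the function $F=\sqrt fX$ obeys
\be
F''+\left[k^2+\frac{4Mk^2}{r}-\frac{L(L+1)}{r^2}-\frac{[2L(L+1)-8]M}{r^3}\right]F=0\,.
\ee
The last term is absorbed by using the variable $r-bM$, with $b=1-4/[L(L+1)]$. Thus $X=(1+M/r)F_L(\eta,k(r-bM))$, where $F_L$ is the regular Coulomb function and $\eta=-2Mk$. The Laplace transform of the confluent hypergeometric function gives
\be
\lim_{\epsilon\to0}\int_0^\infty dx\,e^{-\epsilon x}x^LF_L(\eta,x)=2^Le^{\pi\eta/2}\,|\Gamma(L+1+i\eta)|\,.
\ee
Since $1+bL=(L+3)(L-1)/(L+1)$,
\be
I_L=\frac{2^LL!}{k^{L+1}}(1-\pi Mk)+\frac{(L+3)(L-1)}{L+1}M\Pi\,.
\ee

In~(\ref{ReZ}) the total coefficient of $k^2I_L$ is
\be
\frac{A_0}{2L}-A_2-2(L+1)A_4=(L+1)(L^2+2)\,.\label{key}
\ee
Collecting the terms proportional to $\Pi$ as well, we obtain
\beq
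{\rm Re}\,Z&=&\kappa\psi_0^2M\left[\frac{2^L(L+1)!\,(L^2+2)}{k^{L-1}}(1-\pi Mk)\right.\nn\\
&&\left.\qquad\quad+\frac{15L^4+31L^3-20L^2+44L-64}{4(2L-1)}Mk^2\Pi\right].
\eeq
Inserting this and~(\ref{psi0}) into~(\ref{lum}), with $k\simeq2\mu$, gives Eqs.~(\ref{flux})--(\ref{beta}). For $l=1$ and $n=2$ the ingredients are
\be
\fl {\rm Re}\,Z=\frac{144\,\kappa\psi_0^2M}{k}\left(1-\frac{5\pi}{8}Mk\right),\qquad\kappa^2=\frac{9}{80\pi}\,,\qquad\psi_0^2=\frac{M_SM^5\mu^8}{48}\,,\qquad N^2=24\,,
\ee
which give $C_{21}=9/640$ and $\beta_1=5/2$.

\subsection{Recovering the earlier formulas}

The flat approximation keeps $M$ only in the Newtonian term $uz^2$ of~(\ref{W}). This sets $a_0=a_1=0$ and replaces $L^2+2$ by $-2(L-1)$ in~(\ref{key}). The outcome is the formula of~\cite{YK}, including $C=1/640$.

For $L=2$ one can also integrate the source~(\ref{source}) directly, without the subtraction. In units of $\kappa\psi_0^2M/k$, the leading-order $Z$ has three parts.

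First, keep $f$ in $T$ and in ${\cal D}_-$, but use $W=\psi_0^2r^2(1+uz^2/4)$ and $X=kr\,j_2(kr)$, as in~\cite{BCP}. Apart from terms whose integrals vanish, $X$ is multiplied by $-16z-2z^2-2z^4+z^6/4$. By~(\ref{flatI}) this gives $-176-24\pi i$.

Second, the term $-2u$ in~(\ref{W}) adds $-24z+12z^2+8z^3-2z^4$ to this polynomial, and contributes $-36\pi i$.

Third, the zeroth-order source contributes $\kappa\psi_0^2(24ikI_2+12k^2I_3+4ik^3I_4+k^4I_5)$ through the correction to $X$. Equation~(\ref{rec}) gives $I_3=-16M/k^3$, $k^2I_4=-6I_2+10M\Pi$ and $I_5=512M/k^5$, so this part is $320+60\pi i$.

The three parts add up to $144$, as found above. The first part alone gives
\be
\frac{9}{640}\,\frac{|176+24\pi i|^2}{144^2}=\frac{484+9\pi^2}{23040}\,,
\ee
which is exactly the coefficient of~\cite{BCP}.

\end{document}
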